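\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\prob}{{\rm Pr}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\enp}{\hfill$\Box$\par\medskip}

\title{Homological Connectivity of Random Complexes\\ by Induction on Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be the random complex on $n$ vertices that has all faces of
dimension less than $k$, and whose $k$-faces appear independently with
probability $p$. Meshulam and Wallach proved that for a fixed finite
abelian group $R \neq 0$, the probability that $H^{k-1}(Y;R)=0$ tends to
$0$ if $pn-k\log n \to -\infty$, and to $1$ if $pn-k\log n \to \infty$.
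A short proof of this theorem is given. It consists of a crude union
bound and an induction on links, and uses neither coboundary expansion
nor an enumeration of cocycles by their supports. A change in one step
gives the same threshold for integer homology.
\end{abstract}

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{ER} showed that a random graph on
$[n]=\{1,\ldots,n\}$ becomes connected when its edge probability passes
$\frac{\log n}{n}$, which is also where its isolated vertices disappear.
Linial and Meshulam \cite{LM} proved a homological version of this fact
for random $2$-complexes over $\Int_2$. Meshulam and Wallach \cite{MW}
extended it to all dimensions and all finite coefficient groups. The
purpose of this note is to give a simpler proof of their theorem.

The proof in \cite{MW} is a union bound over cochains of minimum support
in their cohomology class. It requires an expansion inequality for such
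cochains, a count of their supports based on a domination lemma for
hypergraphs, and separate estimates in three ranges of the parameters.
The simplest earlier method known to us is that of Cooley, Haxell, Kang
and Spr\"ussel \cite{CHKS} and Cooley, Del Giudice, Kang and Spr\"ussel
\cite{CDKS}, developed there for a related model over $\Int_2$. It
replaces the domination lemma by a breadth-first enumeration of the
supports. It still needs minimal representatives, the expansion
inequality, and different arguments for small and large supports. The
proof below needs none of these. Its only count of cochains is the order
of the whole cochain group.

We first fix the notation. Let $R$ be a finite abelian group of order
$r \geq 2$. Write $\Delta_W$ for the full simplex on a vertex set $W$,
and $X(\ell)$ for the set of $\ell$-simplices of a complex $X$. An
\emph{$\ell$-cochain} on $W$ is an $R$-valued function of sequences
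$[v_0,\ldots,v_\ell]$ in $W$ that changes sign under transpositions and
vanishes if a vertex is repeated. These functions form a group
$C^\ell(W)$, and $C^{-1}(W)=R$. Concatenation of sequences is written as
juxtaposition, and $\tau_i$ is the sequence $\tau$ with its $i$-th entry
removed (counting from $0$). Each simplex is identified with some fixed
ordering of its vertices. The coboundary
$$d\phi(\tau)=\sum_i(-1)^i\phi(\tau_i)$$
is always taken in the full simplex. It satisfies $dd=0$.

For $\ell \geq 0$, an \emph{$\ell$-complex on $W$} is a complex $X$
consisting of all faces of $\Delta_W$ of dimension less than $\ell$ and
some of its $\ell$-faces. Its group of $(\ell-1)$-cocycles is
$$Z(X)=\{\phi \in C^{\ell-1}(W)~:~d\phi(\tau)=0
\mbox{ for all } \tau \in X(\ell)\}.$$
For $\ell \geq 1$ the reduced cohomology group $H^{\ell-1}(X;R)$ is
$Z(X)/dC^{\ell-2}(W)$. Call a simplex $\tau \in \Delta_W(\ell)$
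\emph{unfilled in $X$} if $d\phi(\tau) \neq 0$ for some $\phi \in Z(X)$.
Since $\Delta_W$ is acyclic, $\phi$ is a coboundary exactly when
$d\phi=0$. Thus $H^{\ell-1}(X;R) \neq 0$ if and only if some
$\ell$-simplex is unfilled in $X$.

Let $Y \in Y_k(n,p)$ be the random $k$-complex on $[n]$ that contains each
$k$-simplex independently with probability $p$.

\begin{theorem}[Meshulam and Wallach \cite{MW}]
\label{main}
Fix $k \geq 1$ and $R$, and let $\omega(n) \to \infty$. Then for
$Y \in Y_k(n,p)$
$$\lim_{n \to \infty}\prob[~H^{k-1}(Y;R)=0~]=
\begin{cases}
0 & p=\frac{k\log n-\omega(n)}{n},\\[2pt]
1 & p=\frac{k\log n+\omega(n)}{n}.
\end{cases}$$
\end{theorem}

\noindent{\bf Remarks:}\\
1. The homology group $H_{k-1}(Y;R)$ has the same threshold. Indeed, $R$
is isomorphic to its character group, so $H_{k-1}(Y;R)$ and
$H^{k-1}(Y;R)$ are dual finite groups.\\
2. The closest relatives of our argument come from work on integer
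homology. Over a prime field, the unfilled simplices form the reducing
set of Hoffman, Kahle and Paquette \cite{HKP}, who used it to locate the
integer threshold up to a constant factor. Its complement is the shadow
used by \L uczak and Peled \cite{LP} to find the sharp integer threshold
for $k=2$. We take from \cite{LP} the plan of showing that unfilled
simplices are rare overall, and then that they are rare around each face.
The authors of \cite{LP} expected a higher dimensional version of their
argument to be much longer, and Newman and Paquette \cite{NP} settled the
general integer case using the lemmas of \cite{MW} instead. The new
ingredient here is the induction in Section \ref{s:links}, which treats
faces of all dimensions by the same step.

\medskip
For $p=\frac{k\log n-\omega(n)}{n}$ we use the usual second moment
argument. Let $g$ count the $(k-1)$-simplices that lie in no $k$-simplex
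of $Y$. A nonzero cochain supported on one such simplex belongs to $Z(Y)$
and has a nonzero coboundary, so $g>0$ implies $H^{k-1}(Y;R) \neq 0$. As
$p^2n \to 0$,
$$\mu=E[g]=\binom{n}{k}(1-p)^{n-k}=(1+o(1))\frac{e^{\omega(n)}}{k!}
\to \infty.$$
Two distinct $(k-1)$-simplices lie in at most one common $k$-simplex,
hence $E[g(g-1)] \leq \mu^2/(1-p)$. Chebyshev's inequality gives
$\prob[g=0] \leq \frac{1}{\mu}+\frac{p}{1-p}=o(1)$.

The other half of Theorem \ref{main} is contained in

\begin{theorem}
\label{upper}
If $p=\frac{k\log n+\omega(n)}{n}$ then
$\prob[~H^{k-1}(Y;R) \neq 0~]=O(e^{-\omega(n)})$.
\end{theorem}

In Section \ref{s:global} we bound the total number of unfilled simplices
in a random complex. In Section \ref{s:links} we apply this bound to
links, and find that a given $(k-1)$-simplex lies in only $O(1/p)$
unfilled simplices, except with probability $O(e^{-pn})$. Theorem
\ref{upper} is deduced in Section \ref{s:final}. From now on
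$0<p \leq 1$, and all constants depend only on $r$ and $k$.

\section{An upper bound on the number of unfilled simplices}
\label{s:global}

Let $0 \leq \ell \leq k$, $W \subset [n]$ and
$\ce \subset \Delta_W(\ell)$. Let $X$ be the random $\ell$-complex on $W$
whose $\ell$-simplices are chosen from $\ce$ independently with
probability $p$, and let $N$ be the number of members of $\ce$ that are
unfilled in $X$. The following is a variant of estimates in
\cite{HKP,LP}.

\begin{proposition}
\label{global}
Let $c=2(1+\log r)$. Then
$$\prob\Bigl[~N>\frac{c\,n^\ell}{p}~\Bigr] \leq
\begin{cases}
e^{-p|\ce|} & \ell=0,\\
e^{-n} & \ell \geq 1.
\end{cases}$$
\end{proposition}

\noindent{\bf Proof:}
If $\ell=0$ and at least one vertex of $\ce$ is chosen, then $Z(X)=0$ and
so $N=0$. No vertex is chosen with probability
$(1-p)^{|\ce|} \leq e^{-p|\ce|}$.

Let $\ell \geq 1$ and $t=(1+\log r)n^\ell/p$. For
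$\phi \in C^{\ell-1}(W)$ let $b(\phi)$ count the $\eta \in \ce$ with
$d\phi(\eta) \neq 0$, so that $\prob[\phi \in Z(X)]=(1-p)^{b(\phi)}$.
There are at most $r^{n^\ell}$ cochains. Hence, except with probability at
most $r^{n^\ell}e^{-pt}=e^{-n^\ell} \leq e^{-n}$, all $\phi \in Z(X)$
satisfy $b(\phi) \leq t$. If $\eta$ is unfilled then
$\phi \mapsto d\phi(\eta)$ is a nonzero homomorphism on $Z(X)$, so it is
nonzero on at least half of this group. Averaging $b(\phi)$ over $Z(X)$
therefore gives $N/2 \leq t$.
\enp

\section{The number of unfilled simplices with a prescribed face}
\label{s:links}

For $\rho \subset [n]$ let $u_Y(\rho)$ be the number of $k$-simplices that
contain $\rho$ and are unfilled in $Y$.

\begin{proposition}
\label{local}
For each $0 \leq j \leq k$ there is a constant $c_j$ such that for all
$n$, $p$ and $\rho \in \binom{[n]}{j}$, the complex $Y \in Y_k(n,p)$
satisfies
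$$\prob\Bigl[~u_Y(\rho)>\frac{c_j\,n^{k-j}}{p}~\Bigr] \leq c_j\,e^{-pn}.$$
\end{proposition}

The proof compares $Y$ with a part of the link of $\rho$. Write
$\ell=k-j$ and $W=[n]-\rho$, and let $Y-a$ be the $k$-complex induced by
$Y$ on $[n]-a$. Let
$$\cf=\{\zeta \in \Delta_W(\ell+1)~:~(\rho-a)\cup\zeta
\mbox{ is unfilled in } Y-a \mbox{ for some } a \in \rho\}.$$
Given a vertex $w \in W$, let
$$\ce=\{\eta \in \Delta_W(\ell)~:~\eta \cup \{w\} \notin \cf\}.$$
In particular $\ce$ contains every $\eta$ with $w \in \eta$. Let $X$ be
the $\ell$-complex on $W$ with
$X(\ell)=\{\eta \in \ce: \rho \cup \eta \in Y\}$.

\begin{claim}
\label{transfer}
If $\eta \in \ce$ and $\rho \cup \eta$ is unfilled in $Y$, then $\eta$ is
unfilled in $X$.
\end{claim}

\noindent{\bf Proof:}
Let $\phi \in Z(Y)$ and $f=d\phi$. Define $\psi \in C^{\ell-1}(W)$ by
$\psi(\xi)=f(\rho w \xi)$. For every $\eta \in \ce$
$$0=df(\rho w\eta)=\sum_{i=0}^{j-1}(-1)^i f(\rho_i w \eta)
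+(-1)^j\bigl(f(\rho\eta)-d\psi(\eta)\bigr).$$
Each term $f(\rho_i w\eta)$ is zero. If $w \in \eta$, this is because a
vertex is repeated. Otherwise it is because $\eta\cup\{w\} \notin \cf$ and
$\phi$ restricts to an element of $Z(Y-a)$ for each $a \in \rho$. Thus
$$d\psi(\eta)=f(\rho\eta) \quad\mbox{for all } \eta \in \ce.$$
Since $f$ vanishes on $Y(k)$, it follows that $\psi \in Z(X)$. If
$\rho\cup\eta$ is unfilled in $Y$, we may choose $\phi$ with
$f(\rho\eta) \neq 0$, and then $d\psi(\eta) \neq 0$.
\enp

\noindent{\bf Proof of Proposition \ref{local}:}
We use induction on $j$. We will take $c_j \geq e^{2k}$, so we may assume
that $n>2k$, and hence $|W| \geq n/2$. Put $A=jc_{j-1}$, with $A=0$ if
$j=0$. By definition $|\cf| \leq \sum_{a \in \rho}u_{Y-a}(\rho-a)$, and
each $Y-a$ is distributed as $Y_k(n-1,p)$. The induction hypothesis
therefore gives
\begin{equation}
\label{smallf}
|\cf| \leq \frac{A\,n^{\ell+1}}{p},
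\end{equation}
except with probability at most $Ae^{-p(n-1)} \leq 3Ae^{-pn}$. When $j=0$
the family $\cf$ is empty and (\ref{smallf}) needs no hypothesis.

The family $\cf$ is determined by the $k$-simplices of $Y$ that do not
contain $\rho$. Condition on these simplices, and suppose that
(\ref{smallf}) holds. Let $B=2(k+2)A$. By averaging, we can fix a vertex
$w \in W$ that lies in at most $(\ell+2)|\cf|/|W| \leq Bn^\ell/p$ members
of $\cf$. Then $\ce$ omits at most $Bn^\ell/p$ of the $\ell$-simplices of
$\Delta_W$. By Claim \ref{transfer},
$$u_Y(\rho) \leq \frac{B\,n^\ell}{p}+N,$$
where $N$ counts the members of $\ce$ that are unfilled in $X$.

The $k$-simplices containing $\rho$ have not been exposed, so $X$ contains
each member of $\ce$ independently with probability $p$. If $\ell=0$ then
$p|\ce| \geq p(n-k)-B \geq pn-k-B$. Hence in both cases of Proposition
\ref{global} we have $N \leq cn^\ell/p$, except with conditional
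probability at most $e^{k+B}e^{-pn}$. The assertion follows with
$c_j=\max\{B+c,~3A+e^{2k+B}\}$.
\enp

\noindent{\bf Remark:}
For $k=1$ and $\rho=\{a\}$, the set $\ce$ is the component of $w$ in the
graph $Y-a$. It misses only $O(1/p)$ vertices, so the probability that $a$
has no neighbor in $\ce$ is within a constant factor of the probability
that $a$ is isolated. The step $j=k$ works in the same way for every $k$.
This is why the crude constants above do not affect the threshold.

\section{Proof of Theorem \ref{upper}}
\label{s:final}

We finish with a cone argument, used for $k=2$ in \cite{LP}. Suppose that
$H^{k-1}(Y;R) \neq 0$. Choose $\phi \in Z(Y)$ and a $k$-simplex $\tau$ on
which $f=d\phi$ is nonzero. For each vertex $v \notin \tau$, the identity
$df(v\tau)=0$ reads
$$\sum_{i=0}^k(-1)^i f(v\tau_i)=f(\tau) \neq 0,$$
so one of the simplices $v\tau_i$ is unfilled in $Y$. Consequently
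$u_Y(\tau_i) \geq \frac{n-k-1}{k+1}$ for some $i$. Since $pn \to \infty$,
this exceeds $c_k/p$ for large $n$. By Proposition \ref{local} with $j=k$,
$$\prob[~H^{k-1}(Y;R) \neq 0~] \leq \binom{n}{k}c_k\,e^{-pn}
\leq c_k\,e^{-\omega(n)}.$$
This proves Theorem \ref{upper}, and with it Theorem \ref{main}.
\enp

\section{Concluding Remarks}
\label{s:cr}

The finiteness of $R$ entered the proof only through the case
$\ell \geq 1$ of Proposition \ref{global}. It can be removed by exposing
the simplices one at a time, as in \cite{HKP,LP} and in the sampling lemma
of Karger, Klein and Tarjan \cite{KKT}. A count of subset sums takes the
place of the torsion bounds used in \cite{HKP,LP,NP}.

\begin{proposition}
\label{anyr}
Proposition \ref{global} holds for every abelian group $R$, with $c$
replaced by a constant that depends only on $k$.
\end{proposition}

\noindent{\bf Proof:}
Let $\ell \geq 1$. Scan $\ce$ in a fixed order, keeping a list that is
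initially empty. Skip $\eta$ if its integral boundary $\partial\eta$ is an
integer combination of the boundaries of the listed simplices. Otherwise
test whether $\eta \in X$, and if so append $\eta$ to the list. Since
$d\phi(\eta)=\phi(\partial\eta)$, a skipped simplex is not unfilled in
$X$. Thus $N$ is at most the number of tests.

Let $s$ be the final length of the list. The $2^s$ subset sums of the
listed boundaries are distinct, as an equality between two of them would
express a listed boundary in terms of earlier ones. These sums are vectors
$z \in \Int^M$ with $\|z\|_1 \leq (k+1)s$, where
$M=\binom{|W|}{\ell} \leq n^\ell$. For $x=2^{-1/(2k+2)}$ we obtain
$$2^{s/2}=2^s x^{(k+1)s} \leq \sum_{z \in \Int^M}x^{\|z\|_1}
=\Bigl(\frac{1+x}{1-x}\Bigr)^M.$$
Hence $2^s \leq K^{n^\ell}$, where $K=\bigl(\frac{1+x}{1-x}\bigr)^2$.

The outcomes of the tests may be read from an infinite sequence of
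independent trials with success probability $p$. Let $S$ count the
successes among the first $t$ trials. If $N \geq t$ then $S \leq s$, so by
Markov's inequality
$$\prob[~N \geq t~] \leq \prob[~2^{-S} \geq K^{-n^\ell}~]
\leq K^{n^\ell}\Bigl(1-\frac p2\Bigr)^t.$$
With $c=2(1+\log K)$ and $t=\lceil cn^\ell/p\rceil$ this is at most
$e^{-n}$.
\enp

Theorem \ref{main} therefore holds for every abelian group $R \neq 0$. Now
$$H^{k-1}(Y;\Rat/\Int)={\rm Hom}(H_{k-1}(Y;\Int),\Rat/\Int)$$
vanishes exactly when $H_{k-1}(Y;\Int)$ does, so the theorem holds for
integer homology as well. This recovers the threshold found in
\cite{LP,NP}. Those papers also prove the corresponding hitting time
statement, which we have not derived here. It would be interesting to know
whether the induction of Section \ref{s:links} extends to random
subcomplexes of other complexes with many cones, such as spherical
buildings.

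\end{document}
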